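# Capturing Polynomial Time using Split Decomposition

Claude

*Autonomous unpublished manuscript*

**Abstract.** Grußien's Modular Decomposition Theorem reduces definable canonization of a hereditary graph class to its colored members without non-trivial modules. She asked whether a similar theorem holds for split decomposition, and proposed it as a route to circle graphs. We prove such a theorem: the colored graphs of a hereditary class admit canonization in fixed-point logic with counting if and only if those without non-trivial splits do. It implies the Modular Decomposition Theorem. We apply it to show that fixed-point logic with counting captures polynomial time on circle graphs, which properly include the permutation graphs. In the course of the proofs we define, in symmetric transitive closure logic, the split decomposition of every graph and the chord diagram of every split-prime circle graph. It follows that split decomposition, circle graph recognition and circle graph canonization are all in logarithmic space.

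## 1. Introduction

Descriptive complexity theory relates the resources needed to decide a property to the logical means needed to express it. Its central question, which goes back to Chandra and Harel [CH82], is whether some logic captures PTIME. On ordered structures fixed-point logic does so [Imm86, Var82]. On unordered structures even fixed-point logic with counting (FP+C) falls short [CFI92]. Nevertheless, FP+C captures PTIME on every graph class with an excluded minor [Gro17].

For hereditary classes, that is, classes closed under induced subgraphs, the picture is less complete. FP+C captures PTIME on interval graphs [Lau10], on permutation graphs [Gru19] and on classes of bounded rank width [GN23]. For permutation graphs, Guo, Gavrilyuk and Ponomarenko later bounded the Weisfeiler–Leman dimension by 18 [GGP23]. The capturing result for permutation graphs rests on Grußien's Modular Decomposition Theorem. At the end of [Gru19], she asks for a "Split Decomposition Theorem" and suggests using it for circle graphs, the intersection graphs of chords of a circle. Circle graphs have no excluded minor and have unbounded rank width, so none of the results above covers them.

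We settle both points. A *split* is a cut whose edges form a complete bipartite graph, and a graph is *split-prime* if it has only trivial splits. Our Split Decomposition Theorem (Theorem 4.1) reduces FP+C-canonization of a hereditary class to its colored split-prime members. Up to the deletion of one universal vertex, every split-prime graph is prime for modular decomposition, while the converse fails already for paths. Thus fewer graphs remain to be canonized, and the Modular Decomposition Theorem follows (Proposition 4.2).

Our main application is that **FP+C captures PTIME on the class of circle graphs** (Theorem 5.11). In particular, circle graphs have bounded Weisfeiler–Leman dimension. The difficulty lies in the split-prime case. The chord diagram is then known to be unique [Bou87, GSH89], but it has to be defined without making choices.

We define both the split decomposition and this chord diagram in symmetric transitive closure logic (STC), so the results have algorithmic consequences. The split decomposition can be computed in logarithmic space. Circle graphs can be recognized and canonized in logarithmic space, and their isomorphism problem is LOGSPACE-complete (Theorem 5.12). This extends the logarithmic-space canonization of cographs in [Gru19]. To our knowledge these space bounds are new. Earlier work gives a parallel algorithm for split decomposition [Dah00], linear-time recognition of circle graphs [PR26], and an almost linear-time isomorphism test [KKZ19]. Courcelle defined the split decomposition and the chord diagram in monadic second-order logic with an auxiliary order [Cou06, Cou08]. His results do not give definability in FP+C.

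Several ideas come from earlier work. The recursion in Section 4 follows the scheme of [Gru19]. The forcing rule of Section 3.2 goes back to Cunningham [Cun82], and its shortest paths are essentially blocking sequences [Gee95]. Lemma 3.4 is in the spirit of Tantau's treatment of reachability in tournaments [Tan01]. Describing chord diagrams by parities is due to Naji [Naj85], although we do not use his theorem. The special treatment of a large child in Theorem 4.5 comes from [Lin92, DLN+09].

### Structure

Section 2 fixes notation. Section 3 defines the split decomposition in STC. Section 4 contains the Split Decomposition Theorem and its variations, including one for logarithmic space. Section 5 treats circle graphs, and Section 6 lists some open questions.

## 2. Basic Definitions and Notation

### 2.1. Graphs and Preordered Graphs

Graphs $G=(V,E)$ are finite, simple and non-empty, and graph classes are closed under isomorphism. We write $N(v)$ and $N[v]$ for the open and closed neighborhood of $v$, and $[n]$ for $\{1,\dots,n\}$. We regard $E(u,v)$ as an element of $\mathbb F_2$, equal to $1$ exactly if $u$ and $v$ are adjacent. Two sets *overlap* if they intersect and neither contains the other.

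A non-empty set $M\subseteq V$ is a *module* if each vertex outside $M$ is adjacent to all or none of $M$. A graph with at least four vertices is *modular-prime* if its only modules are $V$ and the singletons.

We model colors by preorders. A *preordered graph* $(V,E,\preceq)$ is a graph with a total preorder on its vertices. For a graph class $\mathcal C$, let $\mathcal C^{\preceq}$ be the class of preordered graphs whose underlying graph is in $\mathcal C$.

### 2.2. Logics

We use STC, FP+C and parameterized transductions as in [Gru19, Section 2]. STC extends first-order logic by an operator for connectivity in definable undirected graphs on tuples. It is contained in FP+C, and its formulas can be evaluated in logarithmic space [Rei08]. FP+C has a number sort $\{0,\dots,|V|\}$.

Unless another logic is named, *definable* means defined by an STC-formula that does not depend on the graph. Elements of a fixed finite set, such as $\mathbb F_2^2$, are encoded by equality types of tuples.

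**Lemma 2.1.** *Let $d$ be fixed, let $H$ be a definable graph on tuples, and let $h\colon V(H)\to\mathbb F_2^d$. If $h(e)+h(e')$ is definable for adjacent $e,e'$, then it is definable for all $e,e'$ in the same component of $H$.*

*Proof.* On $V(H)\times\mathbb F_2^d$, join $(e,\gamma)$ to $(e',\gamma+h(e)+h(e'))$ whenever $e$ and $e'$ are adjacent. This graph is definable. For $e,e'$ in one component of $H$, the vertex $(e,0)$ is connected to $(e',\gamma)$ exactly if $\gamma=h(e)+h(e')$. ∎

### 2.3. Canonization

An *FP+C-canonization* of a class of structures is an FP+C-transduction that maps each member to a linearly ordered isomorphic copy, its *canon*. We use three standard facts [Gro17; Gru19, Sections 2.5 and 2.6].

1. Transductions can be composed, and formulas can be pulled back along them, also in the presence of individual and relational parameters.
2. Individual parameters can be eliminated from FP+C-canonizations.
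3. If a graph class admits an FP+C-canonization, then FP+C captures PTIME on it.

A class *admits FP+C-definable orders* if there is a formula that, on each member and for some choice of individual parameters, defines a linear order on the vertices.

## 3. Defining the Split Decomposition in STC

In this section $G=(V,E)$ is a connected graph with at least two vertices.

### 3.1. Splits and Split Decomposition

For $A\subseteq V$, let $\partial A$ be the set of vertices of $A$ that have a neighbor outside $A$. A partition $\{A,B\}$ of $V$ into non-empty sets is a *split* if every vertex of $\partial A$ is adjacent to every vertex of $\partial B$. It is *trivial* if $A$ or $B$ is a singleton. A graph is *split-prime* if it is connected, has at least five vertices and has only trivial splits.

Fix a root $r\in V$. A *split set* is a set $A\subseteq V\setminus\{r\}$ such that $\{A,V\setminus A\}$ is a split. It is *strong* if it overlaps no split set. We then call it a *strong set*. Under inclusion the strong sets form a tree, whose root is $V\setminus\{r\}$ and whose leaves are the singletons.

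Let $A$ be a strong set with children $A_1,\dots,A_k$, where $k\ge2$, and put $A_0:=V\setminus A$. The *quotient* $Q(A)$ has the vertices $A_0,\dots,A_k$. Two of them are adjacent if some edge of $G$ joins them. The tree together with its quotients is the *split decomposition* of $G$.

**Theorem 3.1** ([Cun82, CE80]; see also [GP12]). *Every quotient is split-prime, complete or a star.*

**Observation 3.2.**

1. *If $A_i$ and $A_j$ are adjacent in $Q(A)$, then the edges of $G$ between them are exactly the pairs in $\partial A_i\times\partial A_j$.*
2. *$\partial A$ is the union of the sets $\partial A_i$ with $A_i$ adjacent to $A_0$.*
3. *$Q(A)$ is isomorphic to an induced subgraph of $G$.*
4. *A non-empty union of children of $A$ is a split set if and only if these children form one part of a split of $Q(A)$.*

*Proof.* All vertices of $\partial A_i$ have the same neighbors outside $A_i$, and likewise for $A_j$. This gives (1), from which (2) and (4) follow. For (3), take one vertex from each $\partial A_i$. ∎

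### 3.2. The Forcing Digraph

Let $ab$ be an edge and $W:=V\setminus\{a,b\}$. The *forcing digraph* $D_{a,b}$ has vertex set $W$, and for distinct $x,y\in W$ it has an arc
$$x\to y\quad:\Longleftrightarrow\quad E(x,y)\neq E(x,a)\,E(y,b).$$

**Lemma 3.3.** *For $C\subseteq W$, the partition $\{C\cup\{b\},\,(W\setminus C)\cup\{a\}\}$ is a split if and only if no arc leaves $C$. In particular, $D_{a,b}$ is strongly connected if $G$ is split-prime.*

*Proof.* The edge $ab$ crosses the partition. So the partition is a split exactly if $E(x,y)=E(x,a)E(y,b)$ for all $x$ in the first part and all $y$ in the second. This equation always holds if $x=b$ or $y=a$. ∎

The *type* of $v\in W$ is $t(v):=(E(v,a),E(v,b))\in\mathbb F_2^2$. Put
$$\omega\big((i,j),(i',j')\big):=ij'+ji'.$$
If $\omega(t(x),t(y))=0$, then $x\to y$ and $y\to x$ are equivalent. Otherwise exactly one of them holds, and this happens precisely when the two types are non-zero and distinct. If $t(x)=0$, then both arcs are equivalent to $E(x,y)=1$.

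A *zero component* is a component of the subgraph of $G$ induced by the vertices of type $0$. Let $W_1$ be the set of vertices of non-zero type. For distinct $u,v\in W_1$ there is a *step* $u\Rightarrow v$ if $u\to v$, or if $u$ and $v$ both have a neighbor in the same zero component. The step relation is definable from $a,b$, and it has the following properties.

- Steps between vertices of the same type are symmetric.
- Between vertices of different types there is a step in at least one direction.
- For $u,v\in W_1$, there is a path of steps from $u$ to $v$ if and only if $v$ is reachable from $u$ in $D_{a,b}$.

Although steps are directed, the first two properties reduce reachability to undirected connectivity.

**Lemma 3.4.** *Reachability by steps within any definable subset of $W_1$ is definable. Reachability in $D_{a,b}$ is definable.*

*Proof.* Restrict to the given subset. A *cell* is a connected component with respect to the steps between vertices of equal type. Contract each cell to a vertex. All remaining arcs join cells of different types, and any two cells of different types are joined in at least one direction. Let $\approx$ be the equivalence relation generated by lying on a common directed cycle of length at most $4$. It is definable, and equivalent cells can reach each other.

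Let $K_0,\dots,K_m$ be a shortest directed path of cells, and let $i\le m-3$. The types of $K_{i+2}$ and $K_{i+3}$ differ, so one of these two cells has a type different from that of $K_i$. There is no arc from $K_i$ to that cell, hence there is one from it to $K_i$. Thus $K_i\approx K_{i+1}\approx K_{i+2}$, and $K_0\approx K_{m-1}$ if $m\geq3$. Consequently, $K'$ is reachable from $K$ if and only if a path of length at most $2$ leads to $K'$ from some cell equivalent to $K$. This condition is definable.

A path in $D_{a,b}$ either stays in one zero component, or it meets $W_1$. In the latter case it consists of a path between vertices of $W_1$, possibly preceded and followed by a path in a zero component. This gives the second statement. ∎

### 3.3. Defining the Strong Sets

For $x,y\neq r$, let $S_r(x,y)$ be the smallest strong set containing $x$ and $y$. Every strong set has this form.

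**Theorem 3.5.** *The relation $z\in S_r(x,y)$ is definable, with $r,x,y,z$ as free variables.*

*Proof.* Let $M(x,y)$ be the intersection of all split sets that contain $x$ and $y$. Then $z\notin M(x,y)$ if and only if some split separates $\{x,y\}$ from $\{z,r\}$. Every split is crossed by an edge. By Lemma 3.3, a separating split therefore exists if and only if there is an edge $ab$ with $a\notin\{x,y\}$ and $b\notin\{z,r\}$ such that neither $z$ nor $r$ is reachable from $\{x,y\}\setminus\{b\}$ in $D_{a,b}$. So $M(x,y)$ is definable by Lemma 3.4. We claim that
$$S_r(x,y)=M(x,y)\cup\bigcup\{M(x,z)\mid z\ne r,\ M(x,z)\text{ overlaps }M(x,y)\}.$$

This is clear for $x=y$. Otherwise let $A:=S_r(x,y)$, and let $x\in A_i$ and $y\in A_j$, where $i\ne j$. A split set containing $x$ and $y$ overlaps neither $A$ nor a child of $A$. Hence it contains $A$ or is a union of children. By Observation 3.2(4), $M(x,y)=A$ if $Q(A)$ is split-prime. If $Q(A)$ is complete or a star, then all its bipartitions are splits, and $M(x,y)=A_i\cup A_j$. In particular, each $M(x,z)$ is a split set.

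A split set that overlaps a subset of the strong set $A$ is contained in $A$. This proves "$\supseteq$". For the converse, suppose $z\in A\setminus M(x,y)$. Then $Q(A)$ is complete or a star, and $z$ lies in a third child $A_l$. So $M(x,z)=A_i\cup A_l$ overlaps $M(x,y)$. ∎

The children and the quotient of a strong set are first-order definable from this relation. For a disconnected graph we apply the theorem within the component of $r$.

**Corollary 3.6.** *The split decomposition can be computed in logarithmic space.*

## 4. Split Decomposition Theorem

For a graph class $\mathcal C$, let $\mathcal C_{\rm sp}$ be the class of its split-prime members.

### 4.1. The Split Decomposition Theorem

**Theorem 4.1 (Split Decomposition Theorem).** *Let $\mathcal C$ be a hereditary graph class. Then $\mathcal C^{\preceq}$ admits an FP+C-canonization if and only if $\mathcal C_{\rm sp}^{\preceq}$ does. In this case $\mathcal C$ admits an FP+C-canonization, and FP+C captures PTIME on $\mathcal C$.*

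**Sketch of the proof.** We work upwards in the tree of strong sets. For each strong set $A$ we construct an ordered copy of $G[A]$ in which $\partial A$ is marked. The copies belonging to the children of $A$ serve as colors of $Q(A)$. The canon of this colored quotient tells us how to assemble them.

*Proof.* The "only if" direction is trivial, and the last sentence follows by using the trivial preorder. So let $\Theta$ canonize $\mathcal C_{\rm sp}^{\preceq}$.

Complete graphs and stars are first-order recognizable. In a preordered complete graph or star, vertices that are equivalent in the preorder and have equal degree are interchangeable. Such a graph is therefore canonized by counting these vertices. We extend $\Theta$ accordingly. By Theorem 3.1 and Observation 3.2(3), $\Theta$ now canonizes every preordered quotient of a connected graph in $\mathcal C$.

**Step 1: Codes.** Let $(V,E,\preceq)\in\mathcal C^{\preceq}$. We may assume $|V|\ge2$. Put $\operatorname{rk}(v):=|\{u\mid u\preceq v\}|$. A *code* is a graph on an initial segment $[m]$ of the number sort, with a set of marked vertices and a numerical rank for each vertex. A code can be written as one non-empty ternary relation on the number sort. The lexicographic order on codes is then first-order definable.

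**Step 2: The recursion.** Fix a vertex $r$ whose component has at least two vertices. For each strong set $A$ of this component we construct a code $\operatorname{code}(A)$ isomorphic to $(G[A],\partial A,\operatorname{rk}|_A)$. If $A=\{v\}$, the code is a single marked vertex of rank $\operatorname{rk}(v)$.

Suppose $A$ has children $A_1,\dots,A_k$. Preorder $Q(A)$ by making $A_0$ strictly least and comparing the children by their codes. Let $Q'$ be the canon of this preordered graph. Let $q_0$ be its least vertex in the preorder, and let $q_1,\dots,q_k$ be the other vertices, listed in the linear order of $Q'$.

For $j\in[k]$, let $L_j$ be the code of a child that has as many strict predecessors in the preorder of $Q(A)$ as $q_j$ has in the preorder of $Q'$. Such a child exists, and all such children have the same code. We obtain $\operatorname{code}(A)$ as follows.

- Place $L_1,\dots,L_k$ on consecutive intervals of numbers.
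- If $q_i$ and $q_j$ are adjacent, join all marked vertices of $L_i$ to all marked vertices of $L_j$.
- Then keep the marks of $L_j$ if $q_j$ is adjacent to $q_0$, and erase them otherwise.

Every isomorphism from the preordered graph $Q(A)$ to $Q'$ maps $A_0$ to $q_0$, and maps a child with code $L_j$ to $q_j$. By Observation 3.2(1) and (2), the result is thus isomorphic to $(G[A],\partial A,\operatorname{rk}|_A)$.

**Step 3: Defining the recursion in FP+C.** We build a relation $X(r,x,y,\bar p)$ by an inflationary fixed point, so that its slice at $(r,x,y)$ becomes $\operatorname{code}(S_r(x,y))$. Slices with $x=y$ are filled in the first stage. Any other slice is filled once the slices of all children of $S_r(x,y)$ are non-empty.

By Theorem 3.5, the preordered graph $Q(S_r(x,y))$ is the image of a transduction with parameters $r,x,y,X$. We compose this transduction with $\Theta$. We then pull back the formulas that give the adjacency of $q_i$ and $q_j$ and the number of strict predecessors of $q_j$. This defines each $L_j$ from $X$. The offset of $L_j$ is the number of pairs $(i,p)$ with $1\le i<j$ and $p$ a vertex of $L_i$. So the construction of Step 2 is FP+C-definable from $X$. By induction on the stages, every slice is either empty or the intended code, and all slices are eventually filled.

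**Step 4: Roots and components.** To the code of the largest strong set, append a vertex of rank $\operatorname{rk}(r)$, join it to the marked vertices, and erase the marks. This is an ordered copy of the component of $r$. Assign to each component the least code obtained from its vertices $r$. An isolated vertex receives the obvious code.

For a code $L$, let $n_<$ count the vertices whose component has a smaller code, and let $n_=$ count those whose component has code $L$. Fill the interval $[n_<+1,n_<+n_=]$ with consecutive copies of $L$, and recover the preorder from the ranks. This defines an ordered copy of $(V,E,\preceq)$ in FP+C. ∎

### 4.2. Variations of the Split Decomposition Theorem

The Modular Decomposition Theorem [Gru19] states that a hereditary class $\mathcal C$ admits an FP+C-canonization if its LO-colored modular-prime members do. An *LO-coloring* assigns to each vertex a binary relation on a separate linearly ordered set. By the next proposition, this theorem is a consequence of Theorem 4.1.

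**Proposition 4.2.** *Let $\mathcal C$ be hereditary. If its LO-colored modular-prime members admit an FP+C-canonization, then so does $\mathcal C_{\rm sp}^{\preceq}$.*

*Proof.* Let $G\in\mathcal C_{\rm sp}$ have $n$ vertices. A module $M$ with $2\le|M|\le n-2$ would give a non-trivial split. Hence $G$ is modular-prime or has a universal vertex $u$. In the second case $u$ is unique, because two universal vertices form a module. Moreover, $G-u$ is modular-prime, because its modules are modules of $G$.

Color each vertex $v$ with the relation $\{(\operatorname{rk}(v),\operatorname{rk}(v))\}$ on the number sort. Canonize $G$ or $G-u$, respectively, append $u$ if it was deleted, and recover the preorder from the ranks. ∎

A definable linear order canonizes a graph together with any preorder on it. This gives the variation that we use for circle graphs.

**Corollary 4.3.** *If $\mathcal C$ is hereditary and $\mathcal C_{\rm sp}$ admits FP+C-definable orders, then $\mathcal C$ admits an FP+C-canonization.*

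Theorem 4.1 also extends Grohe's theorem on excluded minors to classes that contain dense graphs.

**Corollary 4.4.** *For every $k\ge3$, FP+C captures PTIME on the class of graphs whose split-prime induced subgraphs have no $K_k$-minor.*

*Proof.* The class is hereditary. Given a preordered split-prime member, attach $\operatorname{rk}(v)$ pendant vertices to each vertex $v$. The result has no $K_k$-minor, and the graphs without $K_k$-minor admit an FP+C-canonization [Gro17]. A split-prime graph has minimum degree at least $2$, so the original vertices and their ranks can be read off the canon. ∎

We finish with a variation for logarithmic space. A canonization algorithm outputs an ordered copy of its input, and it outputs the same copy for isomorphic inputs.

**Theorem 4.5.** *Let $\mathcal C$ be hereditary and let $d$ be fixed. Suppose a logarithmic-space algorithm computes, for each $Q\in\mathcal C_{\rm sp}$ and each vertex $q$ of $Q$, a non-empty set $\Pi(Q,q)$ of at most $d$ linear orders on $V(Q)$. Suppose further that every isomorphism $(Q,q)\to(Q',q')$ maps $\Pi(Q,q)$ onto $\Pi(Q',q')$. Then $\mathcal C$ has a logarithmic-space canonization algorithm.*

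*Proof.* Let $G\in\mathcal C$ be connected with $n\ge2$ vertices, and fix a root $r$. Call a child $A_i$ of a strong set $A$ *heavy* if $|A_i|>|A|/2$, and *light* otherwise. We define labeled rooted trees $T(A)$.

- If $A$ is a singleton, $T(A)$ is a single node labeled "vertex".
- If $Q(A)$ is complete or a star, the label of the root records which of the two it is, and whether $A_0$ is the center. For each child $A_i$ we attach a node that records whether $A_i$ is the center, and we put $T(A_i)$ below that node.
- If $Q(A)$ is split-prime, the root is labeled "prime". If there is a heavy child, we attach a node labeled "heavy" and put the tree of that child below it. For each $\pi\in\Pi(Q(A),A_0)$ we also attach an *order node*. Its label consists of the adjacency matrix of $Q(A)$ in the order $\pi$, the position of $A_0$, and the position of the heavy child if there is one. For each light child $A_i$ we attach to the order node a node labeled with the position of $A_i$ in $\pi$, and we put a copy of $T(A_i)$ below it.

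The isomorphism type of $T:=T(V\setminus\{r\})$ depends only on that of $(G,r)$. A path in the tree of strong sets passes to a light child at most $\log_2n$ times. A copy of $T(A)$ in $T$ is specified by $A$ and by one of at most $d$ choices for each such passage. Hence the nodes of $T$ have names of $O(\log n)$ bits. By Corollary 3.6, the parent relation and the labels can be computed from these names in logarithmic space.

Lindell's algorithm [Lin92] canonizes rooted trees in logarithmic space, and labels can be encoded by attached subtrees. We canonize $T$. Below each node labeled "prime" we then keep only the first order node. The remaining tree contains one copy of every strong set and displays every quotient. Its leaves labeled "vertex" correspond to the vertices of $G-r$.

By Observation 3.2(2), a vertex $v\in A$ belongs to $\partial A$ if and only if, in every quotient from $A$ down to $v$, the child containing $v$ is adjacent to $A_0$. Observation 3.2(1) then determines the adjacency of two leaves at their least common ancestor. The neighbors of $r$ are the vertices of $\partial(V\setminus\{r\})$. So we can compute in logarithmic space an ordered copy of $G$ that depends only on the canon of $T$.

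We take the least such copy over all roots $r$. For a disconnected graph we sort the copies of its components. ∎

## 5. Capturing Polynomial Time on Circle Graphs

We show that the chord diagram of a split-prime circle graph is definable. First we locate the chords that cross one of two crossing chords. Next we determine the two sides of every chord. Finally we order all ends of chords.

### 5.1. Preliminaries

A *chord diagram* of $G$ assigns to each vertex a chord of a circle, such that all ends are distinct and two chords cross exactly if the vertices are adjacent. Graphs that have a chord diagram are *circle graphs*, and they form a hereditary class. We identify vertices with their chords, and a diagram with the cyclic word of its ends. The two open arcs between the ends of a chord are its *sides*.

The *local complement* $G*a$ is obtained by complementing the edges within $N(a)$. Reversing the word on one side of $a$ turns a diagram of $G$ into a diagram of $G*a$. We use the following known results.

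**Theorem 5.1.**

1. [Bou87] *If $G$ is split-prime, then so is $G*a$.*
2. [Bou87, GSH89] *A connected graph is a circle graph if and only if all quotients of its split decomposition are.*
3. [Bou87, GSH89] *The chord diagram of a split-prime circle graph is unique up to reflection.*
4. [Gal67] *In a modular-prime graph, any two edges are joined by a sequence of edges in which consecutive edges form an induced path on three vertices.*

If $G$ is split-prime, then $G-a$ is connected for every vertex $a$. Otherwise $a$ and a smallest component of $G-a$ would form one part of a non-trivial split. In particular, every vertex has degree at least $2$.

In Sections 5.2 and 5.3 we fix a split-prime circle graph $G$ and a chord diagram of it. The diagram is used only in the proofs. The formulas do not refer to it.

### 5.2. The Chords around an Edge

Fix an edge $ab$, and take $W$, $W_1$, types and steps as in Section 3.2. By Lemma 3.3, any two vertices of $W_1$ can reach each other by steps.

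The ends of $a$ and $b$ cut the circle into four open arcs, the *quadrants*. Number the sides of $a$ by $0$ and $1$ in any way, and likewise those of $b$. We identify the quadrant on side $i$ of $a$ and side $j$ of $b$ with $(i,j)\in\mathbb F_2^2$. If $v\in W$ has its ends in the quadrants $\kappa$ and $\kappa'$, then $\kappa+\kappa'=t(v)$. For $v\in W_1$ we call $\{\kappa,\kappa'\}$ the *line* of $v$, and we put
$$\lambda(v):=\omega(t(v),\kappa)=\omega(t(v),\kappa').$$

The lines of two vertices of equal type coincide if their $\lambda$-values agree, and are disjoint otherwise. Lines of vertices of different types share exactly one quadrant. If $x,y,z$ have the three non-zero types, then $t(x)+t(y)=t(z)$. So their lines have a common quadrant if and only if $\lambda(x)+\lambda(y)+\lambda(z)=0$.

**Lemma 5.2.** *The following values are definable from $a$, $b$ and the vertices involved:*

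1. *$\lambda(x)+\lambda(x')$, where $x,x'\in W_1$ have equal type;*
2. *$\lambda(x)+\lambda(y)+\lambda(z)$, where $x,y,z\in W_1$ have pairwise distinct types.*

We prepare the proof with four claims. Orient each quadrant from the end of $a$ that bounds it to the end of $b$ that bounds it. Write $p<q$ if the points $p,q$ lie in the same quadrant and $p$ comes first.

**Claim 5.3.** *For distinct $x,y\in W$, we have $x\to y$ if and only if the number of pairs $p<q$, with $p$ an end of $x$ and $q$ an end of $y$, is odd.*

*Proof.* Move each end of $x$ forward to the end of $b$ that bounds its quadrant. Whenever it passes an end of $y$, the crossing status of $x$ and $y$ changes. If $x$ crosses $a$, the two ends arrive at different ends of $b$, and the final status is $E(y,b)$. Otherwise they arrive at the same end of $b$, and the final status is $0$. So the number of pairs has parity $E(x,y)+E(x,a)E(y,b)$. ∎

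A zero component $Z$ lies within one quadrant. Its *span* is the smallest closed subarc of that quadrant that contains all ends of $Z$. A chord outside $Z$ with exactly one end in the span separates the two extreme ends of $Z$. As $Z$ is connected, such a chord crosses a chord of $Z$. This has two consequences.

- A vertex of $W_1$ has a neighbor in $Z$ if and only if it has an end in the span of $Z$.
- Each chord of another zero component $Z'$ has both ends or no end in the span of $Z$. Chords of these two kinds do not cross, so all chords of $Z'$ are of the same kind. Hence any two spans are nested or disjoint.

Write $p\lesssim q$ if $p=q$, or $p<q$, or $p$ and $q$ lie in a common span. Since maximal spans are disjoint, $\lesssim$ is a total preorder on each quadrant.

For distinct $u,v\in W_1$, let $\Sigma(u,v)$ be the set of quadrants that contain an end $p$ of $u$ and an end $q$ of $v$ with $p\lesssim q$. A vertex of $W_1$ has at most one end in each quadrant. Therefore, for distinct $u,v,w$,
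$$\Sigma(u,v)\cap\Sigma(v,w)\subseteq\Sigma(u,w).\tag{5.1}$$
Write $u\ll v$ if $u$ and $v$ have the same line and $\Sigma(v,u)=\emptyset$. In that case $\Sigma(u,v)$ is the whole line. By Claim 5.3, there is then no step between $u$ and $v$ in either direction.

**Claim 5.4.** *Let all vertices be in $W_1$, and let $u\ne v$.*

1. *$\Sigma(u,v)\neq\emptyset$ if and only if $u\Rightarrow v$ or $u\ll v$.*
2. *If $u\ll w$ and $w\Rightarrow w'$, then $u\Rightarrow w'$ or $u\ll w'$.*
3. *If $u'\Rightarrow u$ and $u\ll w$, then $u'\Rightarrow w$ or $u'\ll w$.*

*Proof.* In (1), the "if" direction follows from Claim 5.3 and the description of spans. Conversely, let $\Sigma(u,v)\ne\emptyset$ and $u\not\Rightarrow v$. Then no span contains ends of both chords, and the number of pairs in Claim 5.3 is positive and even. It is at most $2$, so $u\ll v$.

For (2), note that $w'\neq u$ because $w\not\Rightarrow u$. The non-empty set $\Sigma(w,w')$ is contained in the line of $w$, which equals $\Sigma(u,w)$. Now apply (5.1) and (1). Part (3) is symmetric. ∎

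A *turn* is a triple $(u,v,w)$ of distinct vertices with $u\Rightarrow v\Rightarrow w$ and $u\not\Rightarrow w$ that satisfies at least one of the following conditions.

- **(T1)** Some path of steps leads from $w$ to a vertex of type different from $t(u)$, and contains no vertex $w'$ with $u\Rightarrow w'$.
- **(T2)** Some path of steps leads to $u$ from a vertex of type different from $t(w)$, and contains no vertex $u'$ with $u'\Rightarrow w$.

Paths of length $0$ are allowed, so (T1) holds automatically if $t(u)\ne t(w)$. Turns are definable by Lemma 3.4. The next claim says that a turn enters $v$ at one of its ends and leaves it at the other.

**Claim 5.5.** *If $(u,v,w)$ is a turn, then $\Sigma(u,v)$ and $\Sigma(v,w)$ each consist of one quadrant, and the sum of these two quadrants is $t(v)$.*

*Proof.* Suppose $u\ll w$. Under (T1), Claim 5.4(2) gives $u\ll w'$ for every vertex $w'$ of the path. Then all these vertices have type $t(u)$, a contradiction. Under (T2) we argue in the same way with Claim 5.4(3).

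So $\Sigma(u,w)=\emptyset$ by Claim 5.4(1). By (5.1), the sets $\Sigma(u,v)$ and $\Sigma(v,w)$ are disjoint. Both are non-empty subsets of the line of $v$. ∎

Let $H$ be the graph whose vertices are the steps that occur in turns, with an edge between $(u,v)$ and $(v,w)$ for every turn $(u,v,w)$. Steps are *linked* if they are vertices of the same component of $H$. For a vertex $e$ of $H$, let $\sigma(e)$ be the unique quadrant in $\Sigma(e)$. By Claim 5.5 and Lemma 2.1, **$\sigma(e)+\sigma(e')$ is definable for linked steps $e,e'$.** If $v$ is one of the two vertices of $e$, then $\lambda(v)=\omega(t(v),\sigma(e))$.

**Claim 5.6.** *Let $v_0,\dots,v_m$ be a shortest path of steps with $m\ge2$. Then all its steps are linked, or there is an index $i$ with $0<i<m$ such that all $v_j$ with $j\ne i$ have the same type.*

*Proof.* Suppose there is no such index. We show that $(v_{i-1},v_i,v_{i+1})$ is a turn whenever $0<i<m$. As the path is shortest, $v_j\not\Rightarrow v_l$ for $l\ge j+2$. If $t(v_{i-1})\neq t(v_{i+1})$, we are done. Otherwise some $v_j$ with $j>i+1$ or $j<i-1$ has another type than these two vertices. In the first case $v_{i+1},\dots,v_j$ witnesses (T1). In the second case $v_j,\dots,v_{i-1}$ witnesses (T2). ∎

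*Proof of Lemma 5.2.* **Part (1).** Let $x,x'$ have type $t$. Recall that cells are the components with respect to steps between vertices of equal type. By Claim 5.4(1), all vertices of a cell have the same line. We show that $\lambda(x)=\lambda(x')$ if and only if

- $x$ and $x'$ lie in the same cell, or
- there are linked steps $e$ containing $x$ and $e'$ containing $x'$ with $\omega(t,\sigma(e)+\sigma(e'))=0$.

This condition is definable, and it is clearly sufficient.

For necessity, let $x$ and $x'$ have the same line but lie in different cells $K$ and $K'$. There is no step between $K$ and $K'$. By Claim 5.4(1) we may assume $x\ll x'$, exchanging the two names if necessary. Claim 5.4(2) gives $x\ll w$ for all $w\in K'$. Claim 5.4(3) then gives $u\ll w$ for all $u\in K$ and $w\in K'$.

Take a shortest path of steps from $x'$ to $x$. It has length at least $2$. Suppose the second alternative of Claim 5.6 holds. As $K\neq K'$, the exceptional vertex $z$ has a type different from $t$. Moreover, $w\Rightarrow z\Rightarrow u$ for some $w\in K'$ and $u\in K$. The line of $z$ shares exactly one quadrant with the common line of $u$ and $w$. That quadrant belongs to both $\Sigma(w,z)$ and $\Sigma(z,u)$, and hence to $\Sigma(w,u)$. This contradicts $u\ll w$. So the first and last steps of the path are linked, and they satisfy the condition.

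**Part (2).** By part (1), it suffices to have a definable, non-empty set of triples with three distinct types on which the sum is definable. The sum for any other triple is obtained by adding three values from part (1). We use the triples of the following two kinds.

*(a) Directed triangles $x\Rightarrow y\Rightarrow z\Rightarrow x$.* Suppose the three lines have a common quadrant. It is the only quadrant shared by any two of them, so the three ends in it satisfy $p_x\lesssim p_y\lesssim p_z\lesssim p_x$. These ends therefore lie in one maximal span. Conversely, if all three chords have an end in one span, their lines have a common quadrant. So the sum is $0$ exactly if some zero component contains neighbors of all three vertices.

*(b) Triples for which there are pairwise linked steps $e_x,e_y,e_z$ containing $x,y,z$, respectively.* Since $t(x)=t(y)+t(z)$, the sum equals
$$\omega\big(t(y),\sigma(e_x)+\sigma(e_y)\big)+\omega\big(t(z),\sigma(e_x)+\sigma(e_z)\big).$$

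It remains to show that a triple of kind (a) or (b) exists whenever all three types occur. Take one vertex of each type. Any two of them are joined by a step, so we can name them such that $x\Rightarrow y\Rightarrow z$. If $z\Rightarrow x$, we have kind (a).

Otherwise let $z=v_0,\dots,v_m=x$ be a shortest path of steps. Then $m\ge2$. As $t(z)\ne t(x)$, all steps of the path are linked by Claim 5.6. If some $v_i$ has type $t(y)$, then $x,v_i,z$ is of kind (b). So suppose that no $v_i$ has type $t(y)$. There are three cases.

- If $z\not\Rightarrow y$, then there is an $i$ with $v_i\not\Rightarrow y$ and $v_{i+1}\Rightarrow y$, because $x\Rightarrow y$. So $(v_i,v_{i+1},y)$ is a turn, and $x,y,z$ is of kind (b).
- If $y\not\Rightarrow x$, then there is an $i$ with $y\Rightarrow v_i$ and $y\not\Rightarrow v_{i+1}$, because $y\Rightarrow z$. So $(y,v_i,v_{i+1})$ is a turn, and again $x,y,z$ is of kind (b).
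- Otherwise $z\Rightarrow y\Rightarrow x$. Since $z\not\Rightarrow x$, we also have $x\Rightarrow z$. This is a triple of kind (a). ∎

### 5.3. Defining Orders on Split-Prime Circle Graphs

Fix a chord $a$. Number its sides by $0$ and $1$, and call one of its ends the *tail*. For $y\notin N[a]$, let $s(y)$ be the side that contains $y$. Each chord in $N(a)$ has one end on each side. For distinct $x,c\in N(a)$, let $f(x,c):=1$ if $x$ precedes $c$ on side $0$, read from the tail, and let $f(x,c):=0$ otherwise. Then
$$f(x,c)+f(c,x)=1.$$
The corresponding order on side $1$ is given by $f(x,c)+E(x,c)$.

**Lemma 5.7.**

1. *For $y,y'\notin N[a]$, the value $s(y)+s(y')$ is definable from $a,y,y'$.*
2. *If the complement of $G[N(a)]$ is connected, then $s$ and $f$ are definable from $a$ and a suitable tuple of further parameters.*

*Proof.* For $x\in N(a)$, consider the edge $ax$, and let side $0$ of $x$ be the side that contains the tail of $a$. The vertices of non-zero type are as follows. In the last two rows, $\lambda$ is evaluated at the end on side $0$ of $a$.

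| vertex | type | $\lambda$ |
|---|---|---|
| $y\in N(x)\setminus N[a]$ | $(0,1)$ | $s(y)$ |
| $d\in N(a)\setminus N[x]$ | $(1,0)$ | $f(x,d)$ |
| $c\in N(a)\cap N(x)$ | $(1,1)$ | $f(x,c)$ |

With primed letters ranging over the same sets, Lemma 5.2 defines
$$s(y)+s(y'),\qquad f(x,d)+f(x,d'),\qquad f(x,c)+f(x,c'),\qquad s(y)+f(x,c)+f(x,d).\tag{5.2}$$

First assume that the complement of $G[N(a)]$ is connected. Consider the ordered pairs of distinct non-adjacent vertices in $N(a)$. Join $(x,d)$ to $(x,d')$ and to $(d,x)$. The resulting graph is connected, and the sums of $f$ along its edges are definable. By Lemma 2.1, $f$ is definable on all these pairs from one pair $(x_0,d_0)$ and the bit $f(x_0,d_0)$.

Next we form a graph of *tokens*. Each $y\notin N[a]$ is a token with value $s(y)$. Each ordered pair $(x,c)$ of adjacent vertices in $N(a)$ is a token with value $f(x,c)$. The tokens *at* $x\in N(a)$ are the vertices of $N(x)\setminus N[a]$ and the tokens of the form $(x,c)$. We join the following pairs of tokens.

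- Adjacent vertices $y,y'\notin N[a]$. Their values are equal.
- The tokens $(x,c)$ and $(c,x)$. Their values differ.
- Any two tokens at the same $x$. The sum of their values is definable by (5.2), since $x$ has a non-neighbor $d$ in $N(a)\setminus\{x\}$ and $f(x,d)$ is already defined.

The token graph is connected because $G-a$ is connected. By Lemma 2.1, the sum of the values of any two tokens is definable. Taking one token and its value as further parameters proves (2).

Exchanging the ends of $a$ complements $f$ and leaves $s$ unchanged. Hence for every choice of $(x_0,d_0)$ we may assume $f(x_0,d_0)=0$, and the formula for $s(y)+s(y')$ is correct. Quantifying $(x_0,d_0)$ existentially proves (1) in the present case.

If the complement of $G[N(a)]$ is disconnected, then $G[N(a)]$ is connected, and the previous case applies to $G*a$. This graph is first-order definable from $a$, it is split-prime by Theorem 5.1(1), and it has a diagram with the same function $s$. An STC-formula can distinguish the two cases, so (1) follows. ∎

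**Theorem 5.8.** *There is an STC-formula with parameters that has the following property. On every split-prime circle graph $G$, for some choice of the parameters, it defines a linear order on $V\times\{0,1\}$ whose projection to $V$, read cyclically, is a chord diagram of $G$.*

*Proof.* Choose a parameter $r\in V$. We may assume that the complement of $G[N(r)]$ is connected. Otherwise we define a diagram of $G*r$ and reverse the part between the two occurrences of $r$, which is a first-order operation.

Apply Lemma 5.7(2) to $r$ to define $s$ and $f$. Read the circle from the tail of $r$ along side $0$ and back along side $1$. Each chord $x$ becomes an interval $[x^-,x^+]$, and $r^-$ is the first point. We define the order of the points $x^-$ and $x^+$.

If $r$ is universal, then $f$ and $E$ already give this order. So assume it is not. No vertex of $N(r)$ is universal either, since each has a non-neighbor within $N(r)$. Hence $G$ has no universal vertex, and it is modular-prime by the argument in Proposition 4.2.

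**Nested intervals.** Let $x$ and $y$ be distinct and non-adjacent. We decide whether $x\subset y$.

- If $y=r$, this holds exactly if $s(x)=0$.
- If $y\notin N[r]$, then $r\not\subset y$. So $x\subset y$ exactly if $x$ and $r$ lie on different sides of $y$. This is definable by Lemma 5.7(1).
- If $y\in N(r)$, take $d\in N(r)\setminus N[y]$. Both $y$ and $d$ contain $r^+$, so they are nested, and $d\subset y$ exactly if $f(y,d)=1$. By Lemma 5.7(1) we can test whether $x$ and $d$ lie on the same side of $y$, and this decides whether $x\subset y$.

Thus containment is definable, and so is disjointness.

**Crossing intervals.** For an edge $xy$, let $g(x,y):=1$ if $x^-$ precedes $y^-$, and $g(x,y):=0$ otherwise. Then $g(x,y)+g(y,x)=1$. Also, $g(x,y)$ tells which end of $x$ is contained in $y$.

Let $y$ and $z$ be distinct non-adjacent neighbors of $x$. If they are nested, they contain the same end of $x$. If they are disjoint, they contain different ends of $x$. Hence $g(x,y)+g(x,z)$ is definable. By Theorem 5.1(4) and Lemma 2.1, the sum of $g$ on any two ordered edges is definable. Since $g(r,y)=1$ for all $y\in N(r)$, the function $g$ is definable.

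**Disjoint intervals.** Let $x$ and $y$ be disjoint. Let $K$ be the component of $x$ in the subgraph induced by all intervals disjoint from $y$. The intervals of $K$ lie all to the left or all to the right of $y$. As $G$ is connected, there is an edge $x'z$ with $x'\in K$ and $z\notin K$. For any such edge, $z$ meets $y$. So $z$ contains the right end of $x'$ if $K$ lies to the left of $y$, and the left end of $x'$ otherwise. Hence $x$ lies to the left of $y$ exactly if $g(x',z)=1$.

These three relations determine the order of all ends. ∎

Restricting the order to $V\times\{0\}$ gives the following.

**Corollary 5.9.** *The split-prime circle graphs admit STC-definable orders.*

**Corollary 5.10.** *The class of circle graphs is STC-definable.*

*Proof.* Complete graphs and stars are circle graphs. By Theorem 5.1(2), it suffices to test the split-prime quotients of all components, which are definable by Theorem 3.5. For each of them we state that, for some parameters, the formula of Theorem 5.8 defines a linear order that yields a chord diagram of the quotient. Whether a given order does so is a first-order condition. ∎

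### 5.4. Canonizing Circle Graphs

Corollaries 4.3 and 5.9 together give our capturing result.

**Theorem 5.11.** *The class of circle graphs admits an FP+C-canonization, and FP+C captures PTIME on it.*

Graphs that the $k$-dimensional Weisfeiler–Leman algorithm does not distinguish agree on any fixed FP+C-formula without free vertex variables, provided $k$ is large enough [Gro17]. We apply this to the sentence of Corollary 5.10 and to the formula that defines the edges of the canon on the number sort. It follows that, for some fixed $k$, the algorithm distinguishes every circle graph from every non-isomorphic graph.

**Theorem 5.12.** *Circle graphs can be recognized and canonized in logarithmic space. Their isomorphism problem is LOGSPACE-complete.*

*Proof.* Recognition follows from Corollary 5.10. For canonization, let $Q$ be a split-prime circle graph and $q$ a vertex of $Q$. By trying all parameters in Theorem 5.8, we compute a chord diagram of $Q$ in logarithmic space. Starting at either end of $q$ and reading in either direction, we list the vertices in order of first occurrence. Let $\Pi(Q,q)$ be the set of these at most four orders. By Theorem 5.1(3), isomorphisms preserve this set, so Theorem 4.5 applies.

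Comparing canons decides isomorphism. Trees are circle graphs, and tree isomorphism is LOGSPACE-hard [JKMT03]. ∎

In particular, permutation graphs and distance-hereditary graphs, which are circle graphs, can be canonized in logarithmic space.

## 6. Conclusion

The Split Decomposition Theorem reduces definable canonization of a hereditary class to its colored split-prime members. Together with the definability of chord diagrams, it shows that FP+C captures PTIME on circle graphs. The same definitions yield logarithmic-space algorithms.

Three questions remain. We have not determined the Weisfeiler–Leman dimension of circle graphs, and our proof makes no attempt to keep it small. We do not know whether the canonization of Theorem 5.12 can be expressed in a logic for logarithmic space, since the tree in Theorem 4.5 is constructed using the order of the input. Finally, FP+C now captures PTIME on circle graphs and on classes of bounded rank width, the two basic examples of proper vertex-minor-closed classes. It is natural to ask whether it does so on all such classes.
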